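# Stability boundary and chaotic stick-slip in mean-field depinning with stress overshoots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the stability problem for steady sliding in the fully connected depinning model with stress overshoot $M>1$ and driving stiffness $k_0$. The interface position is written as the mean minimum of a random walk, which gives the force–velocity curve and the dispersion relation for a general distribution of pinning sites. Sliding is stable at all velocities when $k_0>k_{\rm w}=M-1$. For $k_0<k_{\rm w}$, the instability always extends beyond the turning point into the velocity-strengthening branch. For exponential spacings we obtain the exact boundary. It shows that a stiffer spring can destabilize sliding, and that for $M>M_*\simeq3.2$ part of the high-velocity branch is unstable even at constant force. In the interval $k_{\rm q}<k_0<k_{\rm w}$, with $k_{\rm q}=(M-1)^2/(4M)$, we prove that slow driving produces persistent stick-slip whose amplitude is of the order of the driving velocity. In the slow limit, successive slips obey a circle map that does not depend on the disorder. Near $k_{\rm q}$ this map is chaotic outside a sequence of exponentially narrow windows.

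---

An overdamped interface pulled through quenched disorder depins continuously and then slides at a unique velocity [1]. Elastic waves and inertia alter this picture, because a slipping region briefly loads its neighbors beyond the static stress [2]. Relaxation and aging have comparable effects and can make the global stress oscillate [3,4]. Such oscillations are usually attributed to velocity weakening. In the classical spring–block analysis of friction, sliding is unstable when the steady friction decreases with velocity and the spring is softer than a critical value [5].

Schwarz and Fisher introduced a mean-field model of stress overshoots [6]. At constant force and for exponentially distributed pinning spacings, they found a reentrant characteristic, whose high-velocity branch they took to be stable. They also located the onset of runaway avalanches and the essential singularity of the avalanche size below it. The same threshold appears in a rigorous study of Poisson autoregressions with inhibition [7].

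Rezzouk and Rosso recently studied the model under elastic driving, again for exponential spacings [8]. They showed that velocity weakening begins at $k_0=k_{\rm w}$, while runaway avalanches require $k_0\le k_{\rm q}$. Their description of the motion at finite driving velocity $V$ is numerical. For two parameter sets, steady sliding was lost at the turning point $V_{\rm cr}$ of the characteristic, to within the resolution of the calculation. Between the two thresholds they observed stick-slip cycles that shrink as $V\to0$.

Here we treat the finite-velocity problem analytically and for general disorder. The turning point is never the stability boundary: an interval of velocity-strengthening states is always unstable. This interval is very narrow near $k_{\rm w}$, but at large $M$ its two ends obey different scaling laws. We also determine how the stick-slip amplitude vanishes in the intermediate regime, and we show that the limiting motion need not be a cycle.

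Section I defines the dynamics. Section II derives the characteristic and the linear response. Section III treats stability, first for general disorder and then for exponential spacings, and ends with slow driving. Section IV discusses the results, and two Appendices complete the proofs.

## I. Model

We use the model of Refs. [6,8] in the limit of infinitely many blocks. Each block moves along its own stationary sequence of sticky patches. The spacings $\Delta$ are independent, with a density $g$ that is bounded, has unit mean and has a finite second moment. Nothing else is assumed about $g$. Disorder averages are written $\mathbb E$.

Let $h_t$ be the center of mass, $\bar v_t=h_t-h_{t-1}$ its velocity, and $F_t=k_0(w_t-h_t)$ the mean spring force. The drive $w_t$ advances by $V\in(0,1)$ per update. We take $M>1$ and, unless stated otherwise, $k_0>0$. We write
$$K=1+k_0 .$$
A block at position $X$ has distance to instability $K(X-b_t)$, where the common threshold $b_t$ is given by
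$$Kb_t=h_t+M\bar v_t+k_0w_t-1 . \tag{1}$$
Equivalently,
$$K(h_t-b_t)=1-F_t-M\bar v_t . \tag{2}$$
At update $t$, each block with $X\le b_t$ moves to its next patch. For a single block, the new position is nondecreasing in both $X$ and $b_t$. Force control corresponds to $K=1$, with $k_0w_t$ replaced by a constant.

The mean distance from a fixed point to the next patch is $c_0=\mathbb E\Delta^2/2$. In the *reference pinned state*, every block sits on the first patch beyond the threshold. By Eq. (2), the force in this state is $F_0=1-Kc_0$.

## II. Force–velocity characteristic and linear response

*Derivation of a closed equation.* Start from the reference state and let $b_t$ be nondecreasing. A block has left its patch $X_j$ by time $t+1$ exactly when $X_j\le b_t$ and it had left $X_{j-1}$ by time $t$. Iterating, the condition is
$$X_{j-n}\le b_{t-n}\quad\text{for all }n\ge0 .$$
Seen from a patch at $X$, the preceding patches lie at $X-Y_n$, where $Y_n=\Delta_1+\dots+\Delta_n$ and $Y_0=0$. The patch has therefore been left exactly when $X\le\min_n(b_{t-n}+Y_n)$.

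If all patches below $b_t$ had been left, the mean position would be $b_t+c_0$. Each one that has not been left subtracts the spacing that follows it. This spacing is independent of the $Y_n$ and has unit mean, and the patches have unit density. The mean amount subtracted is thus $b_t-\mathbb E\min_n(b_{t-n}+Y_n)$, so
$$h_{t+1}=c_0+\mathbb E\min_{n\ge0}\,(b_{t-n}+Y_n). \tag{3}$$
This is the analogue for an interface of Loynes's formula for a queue [9].

Steady sliding has $b_t=b_0+Vt$, with the starting time sent to $-\infty$. The minimum then involves the random walk $Z_n=Y_n-nV$. This walk has continuous steps and drifts to $+\infty$, so its minimum is attained at a unique time $n_*$.

*Derivation of the response.* Differentiating Eq. (3) under the average gives
$$\delta h_{t+1}=\sum_{n\ge0}\mathbb P(n_*=n)\,\delta b_{t-n}.$$
Define
$$p_n=\mathbb P(Y_n\le nV),\qquad q_n=\mathbb P(Z_1\le0,\dots,Z_n\le0),\qquad q_0=1 .$$
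Let $r_n$ be the probability that the walk first becomes negative at step $n$. All three sequences decay exponentially by Chernoff's bound, locally uniformly in $V<1$.

Reversing the first $n$ steps shows that $q_n$ is also the probability of a record low at time $n$. Such records form a renewal process with waiting probabilities $r_n$. This gives the first equality below, and the second is the Sparre Andersen theorem [10]:
$$q(z)\equiv\sum_{n\ge0}q_nz^n=\frac1{1-\sum_{n\ge1} r_nz^n}=\exp\sum_{n\ge1}\frac{p_nz^n}{n}. \tag{4}$$
The minimum is the last record, so $\mathbb P(n_*=n)=q_n/m$ with $m=q(1)\ge1$. The transfer function from $\delta b$ to $\delta h$ is therefore
$$H(z)=\frac{zq(z)}{m}=z\exp\sum_{n\ge1}\frac{p_n}{n}(z^n-1). \tag{5}$$
Its mean delay is
$$\tau(V)=H'(1)=1+\sum_{n\ge1}p_n=m\Big[1+\sum_{n\ge1}(n-1)r_n\Big]. \tag{6}$$

*Derivation of the characteristic.* The mean lag $L(V)=-\mathbb E\min_nZ_n$ satisfies $L(0)=0$ and $L'=\mathbb En_*=\tau-1$. Integration gives the classical expression [10]
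$$L(V)=\sum_{n\ge1}\frac1n\,\mathbb E[nV-Y_n]_+ ,$$
where $[x]_+=\max(x,0)$. Since $p_n\le(nV\sup g)^n/n!$, we have $L=O(V^2)$ at small $V$. Equations (2) and (3) now yield
$$F(V)=F_0+(K-M)V+KL(V),\qquad F'(V)=K\tau(V)-M . \tag{7}$$

The delay $\tau$ is continuous and tends to $1$ as $V\to0$. Both $\tau$ and $m$ diverge as $V\to1$, because $\mathbb P(Y_n\le n)\to1/2$. If $\tau(V)>1$, then $g$ has mass both below $V$ and above $1$. For any $V'\in(V,1)$, some $Y_n/n$ then falls in $(V,V')$ with positive probability, so $\tau(V')>\tau(V)$.

For every $g$, the characteristic is therefore convex, and a weakening branch exists exactly when $k_0<k_{\rm w}=M-1$. That branch ends at the unique velocity $V_{\rm cr}$ for which $\tau(V_{\rm cr})=M/K$.

## III. Elastic driving

### A. Stability of steady sliding for general disorder

Apply an infinitesimal force pulse $\epsilon$ at $t=0$. In terms of generating functions, Eq. (1) gives $K\delta b=(1+M-Mz)\delta h+\epsilon$. Together with $\delta h=H\delta b$, this yields
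$$\delta h(z)=\frac{\epsilon}{\Psi(z)},\qquad \Psi(z)=\frac{K}{H(z)}-1-M(1-z). \tag{8}$$
The dispersion relation is $\Psi(z)=0$.

A zero with $|z|<1$ gives a mode growing as $z^{-t}$, and we call the state unstable. If there is no zero with $|z|\le1$, Wiener's lemma applied to $z\Psi$ shows that $\delta h_t$ is summable, and we call the state stable. By Eqs. (4) and (5), the only pole of $\Psi$ in the disk is a simple one at $z=0$. Moreover, $\Psi(1)=k_0>0$ and $\Psi(-1)<0$.

*Stiff springs.* Suppose that $\Psi$ vanishes at $z=e^{i\omega}$. The $q_n$ decrease from $1$ to $0$, so
$$(1-z)q(z)=1-\sum_{n\ge1}(q_{n-1}-q_n)z^n$$
lies in the disk of radius one centered at $1$. Its reciprocal has real part at least $1/2$. At a zero of $\Psi$, this reciprocal equals $[z/(1-z)+Mz]/(Km)$. Since ${\rm Re}\,[z/(1-z)]=-1/2$, we get
$$2M\cos\omega\ge1+Km . \tag{9}$$
We also have $|H|\le1$, which gives
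$$K^2\le|1+M(1-z)|^2=1+2M(1+M)(1-\cos\omega).$$
Eliminating $\cos\omega$,
$$(K-M)(K+2M+1)\le-(1+M)K(m-1)\le0 . \tag{10}$$

At $M=0$ there is no zero in the closed disk, because $|H|\le1<K$. As $M$ increases, a zero can enter only through the unit circle, and Eq. (10) forbids this while $M<K$. Similarly, Eq. (9) forbids it while $2M-1<Km$. For given $M$ and $K$, the latter condition holds when $V$ is close enough to $1$.

*Soft springs.* Equations (4)–(8) give, for $0<\omega<\pi$,
$$\frac{{\rm Im}\,\Psi(e^{i\omega})}{\sin\omega}=-F'(V)+Km\sum_{n\ge3}r_n\left[n-1-\frac{\sin[(n-1)\omega]}{\sin\omega}\right]. \tag{11}$$
Every bracket is strictly positive. If $\mathbb P(\Delta<V)>0$, some $r_n$ with $n\ge3$ is positive as well, since the walk can take two steps up and then descend.

Let $k_0<k_{\rm w}$ and $V\le V_{\rm cr}$. For $V<V_{\rm cr}$, the term $-F'$ is positive. At $V=V_{\rm cr}$ it vanishes, but $\tau=M/K>1$ implies $\mathbb P(\Delta<V)>0$, so the sum is positive. In both cases $\Psi(e^{i\omega})$ travels from the positive to the negative real axis through the upper half-plane.

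By conjugation symmetry, the winding number over the full circle is $+1$. Since there is one pole, there are exactly two zeros in the open disk. The function $\Psi$ depends continuously on $V$, so these zeros remain inside the disk for $V$ slightly above $V_{\rm cr}$.

*Main results.* For every spacing distribution:

1. If $k_0>k_{\rm w}$, steady sliding is stable for all $0<V<1$.
2. If $k_0<k_{\rm w}$, it is unstable on a maximal interval $0<V<V_{\rm H}$, with
$$V_{\rm cr}<V_{\rm H}<1 . \tag{12}$$

### B. Exact boundary for exponential spacings

*Derivation of an integral representation.* Let $g(\Delta)=e^{-\Delta}$. The first $n$ with $Y_n>nV$ follows the Borel law [11], whose generating function $s(z)$ solves $s=ze^{V(s-1)}$. Thus $q=(1-s)/(1-z)$ and $m=1/(1-V)$. Using $\partial_Vs=-s(1-s)/(1-Vs)$, followed by Lagrange inversion, we find
$$\frac{\partial}{\partial m}\,\frac{m}{1-s}=\frac1{1-Vs}=\sum_{n\ge0}\frac{n^n}{n!}\,(Ve^{-V}z)^n . \tag{13}$$
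Hankel's integral $n^n/n!=(2\pi i)^{-1}\int e^{n\zeta}\zeta^{-n-1}d\zeta$, taken along $\zeta=\phi e^{i\phi}/\sin\phi$, gives the known identity
$$\frac{n^n}{n!}=\int_0^\pi\frac{d\phi}{\pi}\left(\frac{\sin\phi}{\phi}\,e^{\phi\cot\phi}\right)^n .$$
Related representations of the Lambert function are given in Ref. [12].

We therefore introduce the variable
$$\xi=Ve^{-V}\,\frac{\sin\phi}{\phi}\,e^{\phi\cot\phi}\in[0,Ve^{1-V}]$$
and two integrals,
$$\langle\,\cdot\,\rangle_V=\int_0^\pi\frac{d\phi}{\pi}\,(\cdot),\qquad \langle\,\cdot\,\rangle=\int_0^V\frac{dV'}{(1-V')^2}\,\langle\,\cdot\,\rangle_{V'} . \tag{14}$$
The second is an integral over $m$ and has total mass $m-1$. Equation (13) becomes $1/(1-Vs)=\langle1/(1-\xi z)\rangle_V$. Its value and derivative at $z=1$ give
$$\Big\langle\frac1{1-\xi}\Big\rangle_V=m,\qquad \Big\langle\frac{\xi}{(1-\xi)^2}\Big\rangle_V=m^2(m-1). \tag{15}$$

Integrating Eq. (13) from $V=0$, where $s=z$, gives $m/(1-s)=1/(1-z)+\langle1/(1-\xi z)\rangle$. Substitution into Eq. (8) yields
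$$\Lambda(z)\equiv\frac{\Psi(z)}{1-z}=\frac{Km}{z}+\frac{k_0}{1-z}+K\Big\langle\frac{\xi}{1-\xi z}\Big\rangle-M . \tag{16}$$
Setting $k_0=0$ and letting $z\to1$ shows that $\tau=m+\langle\xi/(1-\xi)\rangle=(1+m^2)/2$. This reproduces the turning point $V_{\rm cr}=1-\sqrt{K/(2M-K)}$ of Ref. [8].

*Derivation of the boundary.* On the unit circle, set
$$y=2-2\cos\omega,\qquad D=|1-\xi z|^2=(1-\xi)^2+\xi y .$$
Then
$$\frac{{\rm Im}\,\Lambda}{\sin\omega}=\frac{k_0}{y}+K\Big\langle\frac{\xi^2}{D}\Big\rangle-Km .$$
This expression decreases strictly with $y$. It diverges as $y\to0$ and is negative at $y=4$, where $\xi^2/D\le1/4$. Hence there is a unique $y\in(0,4)$ such that
$$\frac{k_0}{y}+K\Big\langle\frac{\xi^2}{D}\Big\rangle=\frac{K}{1-V}. \tag{17}$$
At this frequency, the real part of Eq. (16) reduces to $\Lambda=M_{\rm H}-M$, where
$$M_{\rm H}(V,k_0)=\frac{k_0}{y}+K\Big\langle\frac{\xi}{D}\Big\rangle . \tag{18}$$

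As $\omega$ runs from $0$ to $\pi$, $\Lambda$ starts with argument $\pi/2$, crosses the real axis once at $M_{\rm H}-M$, and ends on the negative axis. Its final argument is $-\pi$ if $M<M_{\rm H}$ and $+\pi$ if $M>M_{\rm H}$. Meanwhile $\arg(1-z)$ goes from $-\pi/2$ to $0$. The winding number of $\Psi$ is thus $-1$ in the first case and $+1$ in the second, which means no zero and two zeros, respectively. We conclude that
$$\boxed{\ \text{sliding is stable for } M<M_{\rm H}(V,k_0)\ \text{ and unstable for } M>M_{\rm H}(V,k_0).\ } \tag{19}$$
Equation (17) fixes the frequency of the marginal oscillation.

Appendix A shows that $M_{\rm H}(V,k_0)=M$ has exactly one solution in $V$ when $K<M\le3K$. Sliding is then stable for all $V>V_{\rm H}$. This range includes both cases whose finite-velocity dynamics was computed in Ref. [8].

*Distance from the turning point.* Subtracting Eq. (17) from Eq. (18) gives $M_{\rm H}=Km+K\langle\xi(1-\xi)/D\rangle$. Therefore
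$$K\tau-M_{\rm H}=Ky\,\Big\langle\frac{\xi^2}{(1-\xi)D}\Big\rangle>0 . \tag{20}$$
By Eq. (7), this is the slope $F'$ of the characteristic at the stability boundary.

Let $M$ decrease to $K$ at fixed $k_0$. Then $V_{\rm H}\to0$, because $M_{\rm H}\ge Km$. At small $V$ we have $y\to k_0/K$, $\langle\xi^2\rangle\simeq2V^3/3$ and $\tau'\to1$, so
$$V_{\rm H}-V_{\rm cr}\simeq\frac{2k_0}{3K}\,V_{\rm cr}^3 . \tag{21}$$
For $M=2.5$ and $k_0=1$, this leading term is about $2\times10^{-3}$. Its smallness is consistent with the apparent coincidence found in Ref. [8].

Now let $M\to\infty$ at fixed $k_0$. Every solution of $M_{\rm H}=M$ has $V\to1$, and $\langle\cdot\rangle/m$ converges to $\langle\cdot\rangle_1$. The root of Eq. (17) converges to the unique solution $y_*$ of $\langle\xi^2/D\rangle_1=1$. This solution is positive because $\langle\xi^2/(1-\xi)^2\rangle_1=\infty$. Writing $C_*>1$ for the value of $\langle\xi/D\rangle_1$ at $y_*$, we obtain
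$$1-V_{\rm H}\simeq C_*\frac KM,\qquad\text{whereas}\qquad 1-V_{\rm cr}\simeq\sqrt{\frac{K}{2M}} . \tag{22}$$

*Constant force.* At $k_0=0$ translations are neutral, and stability refers to the velocity response $\delta\bar v(z)=\epsilon/\Lambda(z)$. On the high-velocity branch, $\Lambda(1)=\tau-M>0$. Equation (15) gives $\langle\xi^2/(1-\xi)^2\rangle_V=(m-1)(m^2-1)$, and hence
$$\lim_{\omega\to0}\frac{{\rm Im}\,\Lambda}{\sin\omega}=\frac{3m^4-4m^3-6m^2-5}{12}. \tag{23}$$
The quartic has a single positive root $m_*\simeq2.33$, which corresponds to $V_*\simeq0.57$.

For $V\le V_*$, ${\rm Im}\,\Lambda<0$ throughout $0<\omega<\pi$. The winding number of $\Lambda$ is $-1$ and the branch is stable. For $V>V_*$, Eq. (17) has a positive root, and the same count as before gives criterion (19), with $M_{\rm H}<\tau$.

The turning point has $\tau=M$. The high-velocity branch is therefore stable all the way down to its turning point if and only if
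$$M\le M_*=\frac{1+m_*^2}{2}\simeq3.2 . \tag{24}$$
The effect is substantial at large $M$. There, Eqs. (7) and (22), with $L=V^2/[2(1-V)]$, place the loss of stability at $F\simeq-M+M/(2C_*)$. The hysteresis interval of Ref. [6] runs from approximately $-M$ to $0$. Steady sliding is thus unstable over a finite fraction $1/(2C_*)$ of that interval.

*Reentrance in the stiffness.* Appendix A also shows that $\partial M_{\rm H}/\partial k_0<0$ at $k_0=0$ when $V$ is slightly above $V_*$. Choose such a velocity, and take $M$ just below $M_{\rm H}(V,0)$. Sliding is then stable for very soft springs, unstable for somewhat stiffer ones, and stable again for $k_0>k_{\rm w}$.

### C. Slow driving and the sequence of slips

We return to general $g$ and study the nonlinear motion for $k_{\rm q}<k_0<k_{\rm w}$. The system starts in the reference pinned state. Define the rescaled variables
$$u_t=\frac{\bar v_t}{V},\qquad f_t=\frac{F_t-F_0}{k_0V},\qquad \gamma_t=\frac{k_0f_t+Mu_t}{K}.$$
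Appendix B proves that, for sufficiently small $V$, they remain bounded uniformly in $t$ and $V$ and obey
$$u_{t+1}=[\gamma_t]_++O(V),\qquad f_{t+1}=f_t+1-u_{t+1}. \tag{25}$$
It also proves that updates with $u_t=O(V)$ recur at bounded intervals. During such an update the force rises by $k_0V[1-O(V)]$. Stick-slip therefore persists indefinitely, and its long-time amplitude satisfies
$$k_0V\,[1-O(V)]\le F_{\max}-F_{\min}\le C(M,k_0)\,V . \tag{26}$$

*Derivation of the slip map.* Drop the error term in Eq. (25). The disorder then disappears from the problem. After a rest, the motion restarts from $(u,f)=(0,\alpha)$, where the phase $\alpha$ lies in $[0,1]$. As long as $\gamma\ge0$, the velocity obeys
$$Ku_{t+1}=(1+M)u_t-Mu_{t-1}+k_0 . \tag{27}$$
Let $U_t$ be the solution with $U_{-1}=U_0=0$. The slip with phase $\alpha$ has $u_0=0$ and $u_1=\alpha U_1$, so
$$u_t=\alpha U_t+(1-\alpha)U_{t-1}$$
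until this expression becomes negative.

Let $n\ge1$ be the first index with $U_{n+1}\le0$, and set
$$P=U_n,\qquad Q=-U_{n+1},\qquad \Sigma=\sum_{t=1}^nU_t .$$
Assume that $Q>0$ and $(1+M)Q+MP>k_0$. The second condition says that $U_{n+2}<0$, and it is automatic when $P\ge1$. Then $u_{n+1}=[(1-\alpha)P-\alpha Q]_+$. If this value is positive, the next linear value $\alpha U_{n+2}-(1-\alpha)Q$ is negative, so the slip ends there. In units of $V$, the total slip is
$$S(\alpha)=\Sigma-\min\{\alpha Q,(1-\alpha)P\}.$$
The drive adds an integer to $f$ between two restarts. The next phase is thus
$$\boxed{\ \alpha'=\alpha-\Sigma+\min\{\alpha Q,(1-\alpha)P\}\pmod 1 .\ } \tag{28}$$
By Appendix B, the phases of the full dynamics obey Eq. (28) with an error $O(V)$ per slip.

The slopes of this circle map are $1+Q$ and $1-P$. For $P<1$ it is a homeomorphism, and there is no chaos. For $P>2$ both slopes exceed one in modulus. No periodic orbit is then attracting, and the Lyapunov exponent per slip is at least
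$$\ln\min\{1+Q,\,P-1\}>0 .$$
By the Lasota–Yorke theorem, a piecewise smooth expanding map of this kind also has an absolutely continuous invariant measure [13].

As an example, take $M=2.5$ and $k_0=0.4$. Equation (27) reads $14U_{t+1}=35U_t-25U_{t-1}+4$. It gives $n=10$, $P\simeq7.8$ and $Q\simeq3.1$, so the map is chaotic.

*Behavior near $k_{\rm q}$.* The characteristic roots of Eq. (27) are $Re^{\pm i\theta}$, with
$$\tan^2\theta=\frac{k_0-k_{\rm q}}{1+k_{\rm q}},\qquad R=\sqrt{\frac MK}=\lambda\cos\theta,\qquad \lambda=\frac{2M}{M+1}.$$
The solution with $U_{-1}=U_0=0$ is
$$U_t=1+R^t\,\frac{\sin[(t-t_0)\theta]}{\sin(t_0\theta)},\qquad t_0=\frac1\theta\arctan\frac{\tan\theta}{\lambda-1}. \tag{29}$$
Put $T=t_0+\pi/\theta$. The increments $U_t-U_{t-1}=(k_0/K)R^{t-1}\sin(t\theta)/\sin\theta$ are positive for $1\le t<\pi/\theta$, and $U_t\ge1$ for $t_0\le t\le T$. Hence $U_t>0$ for $1\le t\le T$. For $|t-T|\le2$ and $\theta\to0$,
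$$U_t=1+(\lambda-1)\lambda^t\,(T-t)\,[1+o(1)].$$
It follows that $n=\lfloor T\rfloor$, $P>2$ and $Q>0$, unless $T$ lies within $O(\lambda^{-T})$ of an integer.

Since $dT/d\theta\simeq-\pi/\theta^2$, the exceptional stiffnesses form windows located at
$$k_0-k_{\rm q}\simeq\frac{\pi^2(1+k_{\rm q})}{j^2},\qquad j\to\infty . \tag{30}$$
The width of the $j$th window is $O(\lambda^{-j})$ times the distance between windows. Within it, $U_j$ passes continuously through the interval $(0,1)$. There $n=j$, $P<1$ and $Q$ is large, so the map is a homeomorphism.

As $k_0$ decreases to $k_{\rm q}$, chaotic and regular slip maps thus alternate infinitely often, and the chaotic fraction of stiffnesses tends to one.

## IV. Discussion

The table summarizes the results that hold for every spacing distribution.

| Property | $k_0\le k_{\rm q}$ | $k_{\rm q}<k_0<k_{\rm w}$ | $k_0>k_{\rm w}$ |
|---|---|---|---|
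| Velocity weakening | $V<V_{\rm cr}$ | $V<V_{\rm cr}$ | None |
| Steady sliding | Unstable up to $V_{\rm H}>V_{\rm cr}$ | Unstable up to $V_{\rm H}>V_{\rm cr}$ | Stable for all $V$ |
| Nonlinear slow motion | Not treated here | Stick-slip with amplitude of order $V$ | Not treated here |

The stiffness $k_{\rm w}$ of Ref. [8] is thus the exact onset of instability for any disorder, but the slope of the characteristic does not determine which velocities are unstable. The slope depends only on the mean delay $\tau$ with which the blocks follow the threshold. An oscillating perturbation probes the whole distribution of delays, and Eq. (11) shows that long delays damp it less effectively than they resist a steady change of velocity. The critical-stiffness picture of Ref. [5] therefore fails here in two ways: strengthening states can be unstable, and stiffening the spring can cause the instability.

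At slow driving, the loss of the overshoot stops each slip and erases all memory except the phase $\alpha$. The following slip amplifies this phase. Near $k_{\rm q}$ the amplification is of order $\lambda^{\pi/\theta}$, which is the avalanche scale identified by Schwarz and Fisher [6]. The mechanism behind the ghost kings of Ref. [8] therefore also produces deterministic chaos in the limiting dynamics.

Equation (25) is an unstable oscillator with a floor, of the type used in Hicks's trade-cycle model [14]. Circle maps with two linear pieces are well studied [15], and they are known to arise in nonsmooth systems with sliding [16]. What is new here is their controlled derivation from a disordered interface, with explicit parameters.

Some questions remain open. Sections III A and III B concern linear stability and do not exclude coexisting oscillations of finite amplitude. Uniqueness of the critical velocity is proved only for exponential spacings and $M\le3K$, although criterion (19) holds for all $M$. Chaos is proved for the limiting map, which the finite-$V$ dynamics follows slip by slip. Finally, the phase $\alpha$ exists because time is discrete, so a continuous-time overshoot requires a separate analysis.

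## Appendix A: Dependence of the boundary on velocity and stiffness

Let $\langle\!\langle\cdot\rangle\!\rangle$ denote $\langle\cdot\rangle$ with an added point mass $\kappa=k_0/K$ at $\xi=1$, where $D=y$. With $\mu=M_{\rm H}/K$, Eqs. (17) and (18) read
$$\langle\!\langle\xi^2/D\rangle\!\rangle=m,\qquad \langle\!\langle\xi/D\rangle\!\rangle=\mu>m . \tag{A1}$$
Define $\bar\xi=\langle\!\langle\xi^3/D^2\rangle\!\rangle/\langle\!\langle\xi^2/D^2\rangle\!\rangle$. By Eq. (A1), the mean of $\xi$ with weight $\xi/D$ is $m/\mu$. Multiplying this weight by $\xi/D$, which increases on $[0,1]$, can only raise the mean. Hence $\bar\xi\ge m/\mu$.

*Velocity.* Put $I_j=\langle\xi^j/D\rangle_V$. Differentiating Eq. (A1) with respect to $m$ and eliminating $dy/dm$ gives
$$\frac{d\mu}{dm}=I_1-\frac{I_2-1}{\bar\xi}.$$
This is positive if $I_2\le1$.

Otherwise, we use $\langle D/D\rangle_V=1$, which gives $I_2-1=2I_1\cos\omega-I_0\le2I_1-I_0$. The factor $(1-\xi)^2/D$ decreases with $\xi$, so $I_1/I_0$ is at most its value at $y=0$. By Eq. (15), this means $I_0/I_1\ge1+1/[m(m-1)]$. Therefore
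$$\frac{d\mu}{dm}\ge I_1\left\{1-\frac\mu m\Big[1-\frac1{m(m-1)}\Big]\right\}.$$
For $m<\mu\le3$ the right-hand side is positive, because $m(m-1)(3-m)\le m<3$.

As $V$ goes from $0$ to $1$, $\mu$ goes from $1$ to $\infty$. It can cross a level in $(1,3]$ only upward, so it crosses each such level exactly once.

*Stiffness.* Differentiating Eq. (A1) with respect to $\kappa$ gives $d\mu/d\kappa=-(1/\bar\xi-1)/y$. At $k_0=0$ and $V>V_*$, it follows that
$$\frac{\partial M_{\rm H}}{\partial k_0}=\mu-\frac{1/\bar\xi-1}{y}.$$
As $V$ decreases to $V_*$, the root $y$ tends to zero. Meanwhile $\mu<\tau$ stays bounded, and $\bar\xi\le Ve^{1-V}$ stays away from one. The derivative therefore tends to $-\infty$.

## Appendix B: Control of the slow-driving limit

*Bound on the lag.* During stick-slip the threshold is not monotone. Let $B_t=\max_{s\le t}b_s$, and let $a_t$ be the largest increment of $B$ up to time $t$. We claim that, if $a_t<1$,
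$$h_{t+1}=c_0+B_t-\ell_t,\qquad 0\le\ell_t\le L(a_t). \tag{B1}$$
No block can pass the first patch beyond $B_t$, which gives $\ell_t\ge0$. For the other inequality, delete every update at which $b$ sets no record. By the monotonicity of the single-block update, this can only lower the positions. The remaining thresholds increase by at most $a_t$ per step, so Eq. (3) gives a mean position of at least $c_0+B_t-L(a_t)$.

By Eqs. (2) and (B1), $b_t-B_{t-1}=V\gamma_t-\ell_{t-1}$. Consequently,
$$B_t-B_{t-1}\le V[\gamma_t]_+,\qquad \bar v_{t+1}=\max(V\gamma_t,\ell_{t-1})-\ell_t .$$
If $\gamma_s\le A$ for all $s\le t$, with $A$ fixed and $V$ small, we obtain
$$|u_{t+1}-[\gamma_t]_+|\le\varepsilon\equiv L(AV)/V=O(V). \tag{B2}$$
The equation for $f$ in Eq. (25) is exact. It remains to find a bound $A$ that holds at all times.

*The limiting orbits.* Consider Eq. (25) without its error term, started from the segment $\mathcal I=\{(0,\alpha):0\le\alpha\le1\}$. If $\gamma_t$ never became negative, $u_t$ would obey Eq. (27) forever. For $k_{\rm q}<k_0<k_{\rm w}$, the roots of that recurrence are nonreal and have modulus larger than one. Since $u_0\ne1$, the sequence $u_t$ would be unbounded below, which is impossible.

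Every orbit therefore reaches $\gamma<0$. By continuity and compactness, there exist $J$ and $\eta>0$ such that every orbit from $\mathcal I$ reaches $\gamma\le-\eta$ within $J$ steps. Let $A$ be one plus the maximum of $\gamma$ over the first $J$ steps of these orbits. These constants depend only on $M$ and $k_0$.

*Induction over slips.* Suppose that the true state lies within $(1+M/k_0)\varepsilon$ of $\mathcal I$ at some time, and that all earlier values of $\gamma$ are at most $A$. This holds initially.

The limiting map is Lipschitz. For small $V$, applying Eq. (B2) one step at a time shows that the true orbit stays within $O(\varepsilon)$ of a limiting orbit for $J$ steps. It thus keeps $\gamma\le A$ and reaches $\gamma<0$.

From then on, each update with $\gamma<0$ gives $u\le\varepsilon$ and raises $f$ by at least $1-\varepsilon$. After a bounded number of updates, $\gamma$ is nonnegative again. At the first such time,
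$$0\le u\le\varepsilon,\qquad -M\varepsilon/k_0\le f<1 .$$
The lower bound on $f$ follows from $\gamma\ge0$. The upper bound holds because $f$ was negative one step earlier.

The induction hypothesis is thus restored with the same constants. This proves the uniform bounds, Eq. (25), and the recurrence of rests at bounded intervals. Each slip and the rest that follows it last a bounded number of updates, so the error in Eq. (28) is $O(V)$.

## References

1. D. S. Fisher, Phys. Rep. **301**, 113 (1998).
2. D. S. Fisher, K. Dahmen, S. Ramanathan, and Y. Ben-Zion, Phys. Rev. Lett. **78**, 4885 (1997).
3. E. A. Jagla, F. P. Landes, and A. Rosso, Phys. Rev. Lett. **112**, 174301 (2014).
4. F. V. Pereyra Aponte and E. A. Jagla, arXiv:2604.13222.
5. J. R. Rice and A. L. Ruina, J. Appl. Mech. **50**, 343 (1983).
6. J. M. Schwarz and D. S. Fisher, Phys. Rev. Lett. **87**, 096107 (2001); arXiv:cond-mat/0012246.
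7. M. Costa, P. Maillard, and A. Muraro, arXiv:2305.08498.
8. A. Rezzouk and A. Rosso, *Velocity weakening and stick-slip in mean-field depinning with stress overshoots*, arXiv:2611.19863.
9. R. M. Loynes, Proc. Cambridge Philos. Soc. **58**, 497 (1962).
10. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sec. XII.7; F. Spitzer, Trans. Am. Math. Soc. **82**, 323 (1956).
11. É. Borel, C. R. Acad. Sci. Paris **214**, 452 (1942).
12. G. A. Kalugin, D. J. Jeffrey, R. M. Corless, and P. B. Borwein, Integral Transforms Spec. Funct. **23**, 581 (2012).
13. A. Lasota and J. A. Yorke, Trans. Am. Math. Soc. **186**, 481 (1973).
14. J. R. Hicks, *A Contribution to the Theory of the Trade Cycle* (Clarendon, 1950).
15. D. K. Campbell, R. Galeeva, C. Tresser, and D. J. Uherka, Chaos **6**, 121 (1996).
16. R. Szalai and H. M. Osinga, SIAM J. Appl. Dyn. Syst. **8**, 1434 (2009).
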